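\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}\,}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DMM}{D^{\mathrm{MM}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Finite Sample Bias and Variance\\ of the Mismatched Divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mismatched test compares a null distribution on $N$ letters with a family of alternatives having $d$ parameters. The bias and variance of its normalized statistic are known to converge to $d/2$ as the sample size $n$ grows. In this paper they are bounded at every $n$, with no regularity assumptions, for the linear and log-linear function classes. For the log-linear class both are $O(d)$, uniformly in $n$, $N$ and the null distribution. For the linear class this is false as soon as $d\ge2$. With $k=\min(n,\lfloor d/2\rfloor)$, the worst-case bias is asymptotic to $k\log(N/k)$ and the worst-case variance to $\frac14k^2\log^2(N/k)$ as $N/k\to\infty$, uniformly in $n$ and $d$. These results follow from tail bounds that do not grow with the sample size and have the optimal exponential rate. The factor $\lfloor d/2\rfloor$ comes from the upper bound theorem for convex polytopes.
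\end{abstract}

\section{Introduction and Background}

Let $Z_1,Z_2,\dots$ be i.i.d.\ observations from an alphabet $\Z$ of $N$ letters. The problem is to decide whether their distribution is a known distribution $\pi^0$ with full support. Let $\Gamma^n$ be the empirical distribution of the first $n$ observations. Hoeffding's test \cite{hoe} rejects $\pi^0$ when the relative entropy $D(\Gamma^n\|\pi^0)$ is large. Unnikrishnan, Huang, Meyn, Surana and Veeravalli \cite{uhmsv} proposed to use instead the \emph{mismatched divergence}
\[
\DMM(\mu\|\pi)=\sup_{f\in\cF}\{\mu(f)-\Lambda_\pi(f)\},\qquad \Lambda_\pi(f)=\log\pi(e^f),
\]
where $\mu(f)$ is the mean of $f$ under $\mu$, and $\cF=\{f_r\}$ is a class of functions with $d$ real parameters. The normalized statistic
\[
T_n=n\DMM(\Gamma^n\|\pi^0)
\]
is a generalized log-likelihood ratio. Their main result \cite[Theorem III.2]{uhmsv} states that under $\pi^0$, and subject to smoothness, uniqueness and nondegeneracy assumptions,
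\begin{equation}\label{e:limit}
\lim_{n\to\infty}\E[T_n]=\tfrac12d,\qquad \lim_{n\to\infty}\Var[T_n]=\tfrac12d,\qquad 2T_n\xrightarrow{\ d.\ }\chi^2_d .
\end{equation}
For Hoeffding's test $d$ is replaced by $N-1$, and this is the argument for using the mismatched test on large alphabets. However, the limits are taken with $\pi^0$ and $\cF$ fixed. They give no guarantee at the sample sizes for which a large alphabet is a difficulty.

Such a guarantee requires some structure, since a smooth family with one parameter can pass arbitrarily close to every possible value of $\Gamma^n$. We treat the two classes studied in \cite{uhmsv}, and find that they behave differently. For the \emph{log-linear} class, the bias and variance are $O(d)$ for every $n$, $N$ and $\pi^0$. For the \emph{linear} class with $d\ge2$, and with $k=\min(n,\lfloor d/2\rfloor)$, the worst cases over $\pi^0$ and $\cF$ satisfy
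\[
\sup\E[T_n]\sim k\log\frac Nk,\qquad \sup\Var[T_n]\sim\frac14\,k^2\log^2\frac Nk\qquad\text{as } N/k\to\infty .
\]
Thus the dependence on the alphabet cannot be removed, and the variance can be quadratic in the dimension.

Finite sample results are well developed for Hoeffding's statistic \cite{mardia,agr20}. In particular, Agrawal \cite{agr22} showed that it has variance at most $8N$. Second-order asymptotics of divergence tests on a fixed alphabet are given in \cite{hrk}. Finite sample expansions for general parametric families, such as those of Spokoiny \cite{spo}, require conditions under which the likelihood is locally quadratic.

The closest work for the linear class is that of Chardon, Pathak and Zhivotovskiy \cite{cpz}. For binary logistic regression with $n\ge d\ge3$, they show that the worst-case mean of the log-likelihood ratio has order $d\log(en/d)$, and they determine the order of its quantiles. Their upper bound uses the Shtarkov sum, which in our setting diverges with $n$. The bounds below apply to every exponential family on a finite alphabet, do not grow with $n$, and identify the leading constants of both the mean and the variance. Our lower bounds, like theirs, use polynomials in the manner of Gale's neighborly polytopes \cite{gale}.

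The log-linear statistic is the relative entropy from $\Gamma^n$ to a moment class \cite[Proposition II.9]{uhmsv}, known in the bandit literature as KL-inf. Tail bounds for it that are derived from portfolio regret carry a term of order $d\log n$; see \cite{ajk}. Ming, Ramdas, Shen, Wang and Waudby-Smith \cite{ming} removed this term for a single constraint, with the exact one-sided bound $e^{-t}$. We remove it in every dimension, with larger constants, and also bound the variance. Our proof uses the shrinking argument of Blum and Kalai \cite{bk}. A related volume argument was used by Compton et al.\ \cite{clmqz} to bound the local Hellinger entropy of mixtures.

Section~\ref{s:mm} describes the two function classes and recalls the facts about polytopes that we need. Section~\ref{s:fs} contains the main results, their proofs and their interpretation. Section~\ref{s:conc} concludes, and the lemmas are proved in the appendix.

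\section{Mismatched Divergence}\label{s:mm}

Logarithms are natural. The letter $C$ and the constants implied by $O(\cdot)$ are absolute. The observations have distribution $\pi^0$ unless stated otherwise. We write $\binom m{\le j}=\sum_{i\le j}\binom mi$. This is at most $(m+1)^j$, and at most $(em/j)^j$ when $1\le j\le m$.

We use the following refinement of Young's inequality \cite{km}:
\begin{equation}\label{e:young}
x^{1-\eps}\le 1+(1-\eps)(x-1)-\eps(\sqrt x-1)^2,\qquad x\ge0,\quad 0<\eps\le\tfrac12 .
\end{equation}
It is the weighted arithmetic-geometric mean inequality, because the right side equals $(1-2\eps)x+2\eps\sqrt x$.

\subsection{Linear function class}

Here $f_r=r^\tr\psi$ for $r\in\R^d$, where $\psi\colon\Z\to\R^d$ is arbitrary. Let $W\subset\R^\Z$ be the span of $\psi_1,\dots,\psi_d$ and the constant function. Put $X_z=n\Gamma^n(z)$ and $m_z=n\pi^0(z)$. For $w\in\R^\Z$ define
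\[
U(w)=\sum_z m_z(e^{w_z}-1),\qquad \ell(w)=\langle X,w\rangle-U(w).
\]
Maximizing over an additive constant shows that $T_n=\sup_{w\in W}\ell(w)$. We also have
\begin{equation}\label{e:mgf}
\E[e^{\langle X,w\rangle}]=\pi^0(e^w)^n\le e^{U(w)}.
\end{equation}
Let $h(a)=(e^{a/2}-1)^2$. Then $h(a)\ge a^2/4$ for $a\ge0$, and $h(a)\ge\frac17\min(a^2,1)$ for all $a$.

\begin{proposition}\label{t:local}
If $T_n>t>0$, there is $w\in W$ with $\pi^0(e^w)=1$, $\ell(w)=t$ and $\sum_z m_zh(w_z)\le t$.
\end{proposition}

\begin{IEEEproof}
Choose $f\in\cF$ such that $J(\theta)=\theta\Gamma^n(f)-\Lambda_{\pi^0}(\theta f)$ satisfies $J(1)>t/n$. Let $\theta$ be the first positive point at which $J(\theta)=t/n$, so that $J'(\theta)\ge0$. Put $w=\theta f-\Lambda_{\pi^0}(\theta f)$. Then $\ell(w)=t$, and
\[
D(\pi^0e^w\|\pi^0)=J(\theta)-\theta J'(\theta)\le t/n .
\]
The squared Hellinger distance $\sum_z\pi^0(z)h(w_z)$ is at most this relative entropy.
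\end{IEEEproof}

\subsection{Log-linear function class}

Here $f_r=\log(1+r^\tr\psi)$, where $\pi^0(\psi)=0$ and $r$ is restricted so that $1+r^\tr\psi>0$. The upper bounds we prove for this class increase with $d$, so we may assume that the $\psi_i$ are linearly independent. Then $K=\{r:1+r^\tr\psi\ge0\text{ on }\Z\}$ is compact and convex, with the origin in its interior. We have
\[
T_n=\max_{r\in K}\log\cL(r),\qquad \cL(r)=\prod_{i=1}^n\bigl(1+r^\tr\psi(Z_i)\bigr).
\]
Fix a maximizer $\hat r$, and put $a_i=1+\hat r^\tr\psi(Z_i)>0$. Define
\[
\varphi(u)=\frac{u^2}{1+|u|},\qquad H(r)=n\,\pi^0\bigl(\varphi(r^\tr\psi)\bigr).
\]
The function $H$ is even and convex, with $H(0)=0$ and $H(2r)\le4H(r)$. Hence $H(r+s)\le2H(r)+2H(s)$.

\begin{proposition}\label{t:moments}
For $r\in K$ and $0<\eps\le\frac12$,
\[
\E[\cL(r)^{1-\eps}]\le e^{-\eps H(r)/4},\qquad \E[\cL(r/2)^{-1}]\le e^{H(r)}.
\]
\end{proposition}

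\begin{IEEEproof}
The function $u=r^\tr\psi$ has mean zero and satisfies $u\ge-1$. The first bound follows from \eqref{e:young} and $(\sqrt{1+u}-1)^2\ge\varphi(u)/4$. The second follows from
\[
\frac1{1+u/2}=1-\frac u2+\frac{u^2}{2(2+u)}\le1-\frac u2+\varphi(u).
\]
\end{IEEEproof}

\subsection{Counting faces of polytopes}

Among polytopes of a given dimension with a given number of facets, the dual of the cyclic polytope has the most vertices (McMullen \cite{mcm}) and the most complete flags of faces (Billera and Ehrenborg \cite{be}). That polytope is simple, so in dimension $D$ each of its vertices belongs to $D!$ complete flags. Since the complete flags index the simplices of the barycentric subdivision, these theorems give the following.

\begin{proposition}\label{t:ubt}
A polytope of dimension at most $D$ with at most $m$ facets has at most $2\binom m{\le\lfloor D/2\rfloor}$ vertices. It is a union of at most $2\,D!\binom m{\le\lfloor D/2\rfloor}$ simplices.
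\end{proposition}

\section{Finite Sample Statistics}\label{s:fs}

For $2\le d<N$ define
\[
k=\min\bigl(n,\lfloor d/2\rfloor\bigr),\qquad L=\log\frac Nk,\qquad b=kL,\qquad \Delta=k\log(2+L).
\]
In the first theorem, suprema are over $\pi^0$ and $\psi\colon\Z\to\R^d$, with $n$, $N$ and $d$ fixed.

\begin{theorem}\label{t:linear}
Consider the linear function class, with $n\ge1$ and $2\le d<N$.
\begin{enumerate}
\item[(i)] For every $\pi^0$, every $\psi$ and every $t\ge k$,
\[
\Prob\{T_n>t\}\le\Bigl(\frac Nk\Bigr)^k\Bigl(\frac{Ct}k\Bigr)^{Ck}e^{-t}.
\]
\item[(ii)] If $N\ge10k$ and $t\ge b$, then
\[
\sup\Prob\{T_n>t\}\ge\Bigl(\frac N{41k}\Bigr)^ke^{-t}.
\]
\item[(iii)] The worst-case bias and standard deviation are
\[
\sup\E[T_n]=b+O(\Delta),\qquad \sup\sqrt{\Var[T_n]}=\tfrac12b+O(\Delta).
\]
\end{enumerate}
\end{theorem}

Note that $\Delta/b\to0$ as $N/k\to\infty$. When $N/k$ is bounded, we can set some basis functions to zero and apply (iii) with $k$ reduced by a constant factor. It follows that both suprema in (iii) have order $b$ for all $n$ and $2\le d<N$, once $N$ exceeds an absolute constant. For $d=1$, the two-sided Chernoff bound gives $\Prob\{T_n>t\}\le2e^{-t}$.

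\begin{theorem}\label{t:loglinear}
Consider the log-linear function class. For every $n$, $N$, $d$, $\pi^0$ and $\psi$,
\[
\E[T_n]\le37d,\qquad \Var[T_n]\le Cd,
\]
and for every $t\ge d$,
\[
\Prob\{T_n>t\}\le\Bigl(\frac{1100\,t}d\Bigr)^de^{-t}.
\]
\end{theorem}

By \eqref{e:limit}, the order $d$ cannot be improved for either moment. The two theorems also give a finite sample version of the result of \cite{uhmsv} under the alternate hypothesis.

\begin{corollary}\label{t:alt}
Suppose that the observations have distribution $\pi^1=\pi^0\exp(f_{r^*}-\Lambda_{\pi^0}(f_{r^*}))$, and let $\sigma_1^2$ be the variance of $f_{r^*}$ under $\pi^1$. For the linear class with $2\le d<N$,
\[
0\le\E[T_n]-nD(\pi^1\|\pi^0)\le b+O(\Delta),\qquad \bigl|\sqrt{\Var[T_n]}-\sigma_1\sqrt n\bigr|\le\tfrac12b+O(\Delta).
\]
For the log-linear class the same statements hold with right sides $37d$ and $O(\sqrt d)$.
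\end{corollary}

\begin{IEEEproof}
As in \cite[Lemma III.4]{uhmsv}, we have $T_n=\sum_i\log(\pi^1/\pi^0)(Z_i)+T_n'$, where $T_n'$ is the statistic for the same family of distributions with null distribution $\pi^1$. In the linear case $T_n'$ is defined by the same basis. In the log-linear case it is defined by the basis $\psi/(1+r^{*\tr}\psi)$, which has mean zero under $\pi^1$. Apply the theorems to $T_n'$, and use the triangle inequality for standard deviations.
\end{IEEEproof}

The proof of Theorem~\ref{t:linear} rests on three lemmas. The first is the main estimate. To prove it we replace $U$ by a random piecewise affine function with the same mean, in the spirit of Maurey's empirical method \cite{pis}. The resulting vertices are counted by the sampling technique of Clarkson and Shor \cite{cs}.

\begin{lemma}\label{t:key}
Let $A\subset\R^\Z$ be an affine subspace of dimension at most $D$, on which at most $M$ coordinates are nonconstant. For $0<\eps\le\frac12$,
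\[
\E\exp\Bigl((1-\eps)\sup_{w\in A}\ell(w)\Bigr)\le2\Bigl(\frac{1800}{\eps^2}\Bigr)^D\binom{2M}{\le\lfloor D/2\rfloor}.
\]
\end{lemma}

Since $W$ can have dimension $d+1$, this lemma alone gives the exponent $\lceil d/2\rceil$. The second lemma is used to save one dimension when $d$ is odd. It is a form of Matou\v sek's shallow cutting lemma \cite{mat}, with the dependence on $d$ made explicit.

\begin{lemma}\label{t:contain}
Let $3\le d<N$, $t\ge\max(d,\log N)$, $1\le s\le2N$ and $\Z'\subset\Z$. There is a family $\cC_s$ of at most $t^{O(d)}(N/s)^{\lfloor d/2\rfloor}$ subsets of $\Z'$, each with at most $t^{O(1)}s$ letters, with the following property. Every nonempty set $\{z\in\Z':w_z>0\}$, $w\in W$, that has at most $s$ letters is contained in a member of $\cC_s$.
\end{lemma}

The third lemma concerns the example used for the lower bounds. Let $N\ge10k$ and $M=N-2k-3$, so that $M\ge N/2$. Label the letters $0,1,\dots,M+2k+1$ and $*$. Call $1,\dots,M$ the \emph{rare letters}, and $M+1,\dots,M+2k+1$ the \emph{guards}. For $\theta>1$ put $y_0=0$ and $y_j=\theta^j$ for $j\ge1$. Define
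\begin{equation}\label{e:example}
\psi(j)=(y_j,y_j^2,\dots,y_j^{2k}),\qquad \psi(*)=\frac1{2k+1}\sum_{j\text{ a guard}}\psi(j).
\end{equation}
Any further basis functions are zero.

\begin{lemma}\label{t:example}
Fix $\pi^0$ and a sample that contains no guard, and let $\theta\to\infty$ in \eqref{e:example}.
\begin{enumerate}
\item[(i)] Suppose that $*$ is not observed, that at least $k$ observations are rare, and that $m_j\le e^{-a}$ for all rare $j$, where $a>0$. Then $\liminf T_n\ge k(a-1)$.
\item[(ii)] If $*$ is observed, then $\limsup T_n\le T^\flat$. Here $T^\flat$ is Hoeffding's normalized statistic for the partition of $\Z$ into $\{0,\dots,M\}$, the guards, and $\{*\}$.
\end{enumerate}
\end{lemma}

The next three lemmas concern the log-linear class, and are used to prove Theorem~\ref{t:loglinear}.

\begin{lemma}\label{t:volume}
For $0<\eps\le\frac12$,
\[
\E\exp\Bigl((1-\eps)^3T_n+\tfrac1{64}\eps(1-\eps)H(\hat r)\Bigr)\le(51/\eps)^d .
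\]
\end{lemma}

\begin{lemma}\label{t:loo}
Let $T_n^{(i)}$ be the maximum defining $T_n$ when $Z_i$ is omitted. Then $T_n-T_n^{(i)}=\log a_i-G_i$, where $\sum_iG_i^2\le17d$. Moreover, $\sum_i(\log a_i+a_i^{-1}-1)\le T_n$.
\end{lemma}

\begin{lemma}\label{t:large}
For $B\ge4$,
\[
\E\,\#\{i:a_i\ge1+2B^2\}\le\frac{\E[H(\hat r)]+6d}{B\log2}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{t:linear}]

\noindent 1) \emph{Proof of part (i).} Suppose first that $k=n$. Since $T_n\le nD(\Gamma^n\|\pi^0)$, the method of types \cite{csishi} gives
\[
\Prob\{T_n>t\}\le\binom{N+n-1}ne^{-t}\le(2eN/n)^ne^{-t}.
\]
Now let $k=\lfloor d/2\rfloor$. Lemma~\ref{t:key} with $A=W$ and $\eps=k/(2t)$, followed by Markov's inequality, gives
\[
\Prob\{T_n>t\}\le(N/k)^{\lceil d/2\rceil}(Ct/k)^{Ck}e^{-t}.
\]
This proves (i) when $d$ is even. It also proves (i) when $\log N\le2d$, since the extra factor $N/k$ is then at most $e^{6k}$.

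It remains to treat $d=2k+1$ with $\log N>2d$. We may assume $t\ge b$, since otherwise the bound exceeds one. As $k\le\sqrt N$, we have $t/k\ge\frac12\log N>d$. We also have $t\ge\log N$: this is $t\ge b$ when $k=1$, and follows from the previous inequality when $k\ge2$. Since $k\le t/k$ and $t\le(t/k)^2$, it suffices to prove
\begin{equation}\label{e:odd}
\Prob\{T_n>t\}\le N^kt^{O(d)}e^{-t}.
\end{equation}
For an affine subspace $A$ of dimension at most $d$ with at most $M\ge1$ nonconstant coordinates, Lemma~\ref{t:key} with $\eps=1/t$ gives
\begin{equation}\label{e:slice}
\Prob\Bigl\{\sup_A\ell\ge t-2\Bigr\}\le M^kt^{O(d)}e^{-t}.
\end{equation}

Suppose that $T_n>t$, and take $w$ from Proposition~\ref{t:local}. For any letter $y$, round $w_y$ down to a multiple $c$ of $n^{-1/2}$. Put $\delta=c-w_y$ and $v=w+\delta$. Then $v$ belongs to
\[
A(y,c)=\{v\in W:v_y=c\},
\]
which has dimension at most $d$. Moreover $v\le w$, and
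\begin{equation}\label{e:round}
\ell(v)=t-n(e^\delta-1-\delta)\ge t-1 .
\end{equation}
We now find many letters $y$ for which $c$ has few possible values.

\emph{Case $n>14t$.} By Markov's inequality, the letters $y$ with $h(w_y)\le2t/n$ have total $\pi^0$-probability at least $\frac12$. These letters satisfy $|w_y|\le\sqrt{14t/n}$, so $c$ lies in a fixed set of $O(\sqrt t)$ values. Therefore
\[
\Prob\{T_n>t\}\le2\sum_y\pi^0(y)\sum_c\Prob\Bigl\{\sup_{A(y,c)}\ell\ge t-2\Bigr\}.
\]
Now \eqref{e:odd} follows from \eqref{e:slice} with $M=N$.

\emph{Case $n\le14t$.} Let $\Z'=\{z:\pi^0(z)\ge e^{-t}/(nN)\}$. Except on an event of probability at most $e^{-t}$, every observation lies in $\Z'$. Assume that this holds, and put
\[
S=\{z\in\Z':w_z+\log n>0\}.
\]
This set is nonempty, because $\sum_iw_{Z_i}=t>0$. Let $s$ be the power of two with $s/2<|S|\le s$. By Lemma~\ref{t:contain}, $S\subset Q$ for some $Q\in\cC_s$. For $y\in S$ we have $-\log n<w_y\le t+\log(nN)$, so $c$ lies in a fixed set of $O(t^{3/2})$ values.

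Let $A(Q,y,c)$ be obtained from $A(y,c)$ by setting every coordinate outside $Q$ equal to $-\log n$. Let $u$ be the image of $v$ under this operation. Every observed letter $z\notin Q$ satisfies $v_z\le w_z\le u_z$. Also $\sum_{z\notin Q}m_ze^{u_z}\le1$. Hence \eqref{e:round} gives $\ell(u)\ge t-2$. This holds for more than $s/2$ letters $y\in Q$, so
\[
\Prob\{T_n>t\}\le e^{-t}+\sum_s\frac2s\sum_{Q\in\cC_s}\sum_{y\in Q}\sum_c\Prob\Bigl\{\sup_{A(Q,y,c)}\ell\ge t-2\Bigr\}.
\]
Apply \eqref{e:slice} with $M=|Q|\le t^{O(1)}s$. Each of the $O(\log N)$ values of $s$ contributes at most
\[
t^{O(d)}\,s^{-1}(N/s)^k\,s^{k+1}e^{-t}=N^kt^{O(d)}e^{-t}.
\]
This proves \eqref{e:odd}.

\smallskip
\noindent 2) \emph{Proof of part (ii).} We use the basis \eqref{e:example}. Given $p\in[0,1)$ and $q\in(0,1]$ with $nq<M$, define $\tilde\pi$ by
\[
\tilde\pi(*)=p,\qquad \tilde\pi(0)=(1-p)(1-q),\qquad \tilde\pi(j)=(1-p)q/M\quad\text{for rare }j .
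\]
Let $\pi^0$ be the mixture of $\tilde\pi$ and the uniform distribution, with weight $\gamma$ on the latter. Let $\theta\to\infty$, and then $\gamma\to0$. There are finitely many samples, so Lemma~\ref{t:example} holds for all of them simultaneously.

Let $E_1$ be the event that neither $*$ nor a guard is observed. In the limit, $E_1$ has probability $(1-p)^n$. Conditionally on $E_1$, the number $V$ of rare observations is binomial with parameters $(n,q)$. On $E_1\cap\{V\ge k\}$ we have, in the limit,
\begin{equation}\label{e:lower}
T_n\ge k\Bigl(\log\frac M{nq}-1\Bigr).
\end{equation}

Take $p=0$ and $nq=Me^{-1-(t+1)/k}$. The right side of \eqref{e:lower} is then $t+1$. Since $t\ge b$, we have $nq\le k/e$ and $q\le1/e$. Thus
\[
\Prob\{V=k\}\ge(nq/k)^ke^{-2nq}\ge(M/k)^ke^{-2k-1-t}\ge\Bigl(\frac N{2e^3k}\Bigr)^ke^{-t}.
\]
As $2e^3<41$, this proves (ii).

\smallskip
\noindent 3) \emph{Proof of part (iii).} For $x\ge k$, part (i) gives
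\[
\Prob\{T_n>b+x\}\le\exp\bigl(Ck\log(CL+Cx/k)-x\bigr)\le\exp\bigl(O(\Delta)-x/2\bigr).
\]
Hence $(T_n-b)_+$ has $L^2$ norm $O(\Delta)$. Since $T_n\ge0$, we have
\[
T_n\le b+(T_n-b)_+,\qquad |T_n-\tfrac12b|\le\tfrac12b+(T_n-b)_+ .
\]
These inequalities give the two upper bounds.

For the lower bounds we may assume that $L$ exceeds a large constant, since otherwise $b=O(\Delta)$. Use the example of part (ii) with $q=\min(1,2kL/n)$. If $q=1$ then $V=n\ge k$. Otherwise Chebyshev's inequality gives $\Prob\{V<k\}\le2/L$. By \eqref{e:lower}, in the limit,
\[
\E[T_n\mid E_1]\ge(1-2/L)\,k\,\bigl(L-\log(4L)-1\bigr)=b-O(\Delta).
\]
Taking $p=0$ proves the lower bound for the bias.

For the variance, take $p=1-2^{-1/n}$. Let $E_0$ be the event that $*$ is observed and no guard is observed. Both $E_0$ and $E_1$ have limiting probability $\frac12$. Bounding relative entropy by the chi-squared divergence gives $\E[T^\flat]\le2$. Hence $\E[T_n\mid E_0]\le4$ in the limit, by Lemma~\ref{t:example}(ii). Comparing $T_n$ with an independent copy gives
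\[
\Var[T_n]\ge\Prob(E_0)\,\Prob(E_1)\bigl(\E[T_n\mid E_1]-\E[T_n\mid E_0]\bigr)^2,
\]
which completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t:loglinear}]
Lemma~\ref{t:volume} with $\eps=\frac12$ and Jensen's inequality give $\E[T_n]\le8d\log102\le37d$ and $\E[H(\hat r)]=O(d)$.

For $t\ge2d$, take $\eps=d/t$ in the same lemma. Since $(1-\eps)^3\ge1-3\eps$, Markov's inequality gives $\Prob\{T_n>t\}\le(51e^3t/d)^de^{-t}$, and $51e^3<1100$. For $d\le t<2d$ the stated bound exceeds one.

By the Efron--Stein inequality \cite[Theorem 3.1]{blm} and Lemma~\ref{t:loo},
\[
\Var[T_n]\le\sum_i\E\bigl[(T_n-T_n^{(i)})^2\bigr]\le2\,\E\sum_i\log^2a_i+34d .
\]
The function $\log a+a^{-1}-1$ is nonnegative, and on $(0,33]$ it is at least a constant multiple of $\log^2a$. By Lemma~\ref{t:loo}, the terms with $a_i\le33$ therefore sum to $O(T_n)$. For $j\ge2$, the terms with $1+2\cdot4^j\le a_i<1+2\cdot4^{j+1}$ are each $O(j^2)$. Their expected number is $O(2^{-j}d)$, by Lemma~\ref{t:large} with $B=2^j$. Summing over $j$ gives $\Var[T_n]=O(d)$.
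\end{IEEEproof}

\subsection{Interpretation of the results and comparison with the Hoeffding test}

The tail bounds provide thresholds for $T_n$ that are valid at every sample size. Suppose that the false alarm probability must be at most $\delta\le\frac12$. For the log-linear class, a threshold of order $d+\log(1/\delta)$ suffices, as the chi-squared approximation suggests. For the linear class, the smallest threshold valid for all $\pi^0$ and $\psi$ is asymptotic to
\[
k\log(N/k)+\log(1/\delta)
\]
as $N/k\to\infty$. The lower bound here follows from Theorem~\ref{t:linear}(ii) when $\delta<41^{-k}$, and otherwise from the example with $p=0$ in the proof of (iii).

The linear class need not reduce the variance at a finite sample size. The variance of Hoeffding's statistic is at most $8N$ \cite{agr22}. When $b$ is much larger than $\sqrt N$, Theorem~\ref{t:linear} exhibits a mismatched statistic with a larger variance than any Hoeffding statistic on the same alphabet. The cause is visible in Lemma~\ref{t:example}: a single observation of the letter $*$ removes the contribution of all $k$ rare observations at once. Lemma~\ref{t:loo} limits the influence of single observations in the log-linear class.

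For $d=2k$ the basis \eqref{e:example} satisfies the assumptions of \cite{uhmsv}. There is no conflict with \eqref{e:limit}, because the examples depend on $n$. They show that the convergence in \eqref{e:limit} is not uniform.

\section{Conclusions}\label{s:conc}

The limits \eqref{e:limit} have a finite sample counterpart for the log-linear class, in which bias and variance remain of order $d$ on every alphabet. For the linear class, the worst-case bias and standard deviation both have order $k\log(N/k)$, with leading constants $1$ and $\frac12$.

Two refinements are not obtained here. We do not know whether the error $O(\Delta)$ in Theorem~\ref{t:linear}(iii) can be reduced to $O(k)$. We have also not determined the best constants in Theorem~\ref{t:loglinear}.

\appendix

\subsection{Proof of Lemma~\ref{t:key}}

\noindent 1) \emph{A representation of $e^a-1$.} Let
\[
R(a)=e^a-1-\int_0^a\min(1,e^{1+u})\,du .
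\]
The derivative $R'(a)$ has the sign of $a$. We have $R(a)=e^a-1-a$ for $a\ge-1$, and $0\le R(a)\le1$ for $a<-1$. Define a measure $\nu$ on pairs $(\xi,g)$, where $g$ is a function with one breakpoint $\xi$, as the sum of two parts:
\begin{align*}
\text{steps:}\quad&g(a)=\mathbb I\{a/\xi>1\},&&\xi\ne0,&&\text{with density }|R'(\xi)|\,d\xi;\\
\text{ramps:}\quad&g(a)=\max(a/|\xi|,-1),&&\xi<-1,&&\text{with density }|\xi|e^{1+\xi}\,d\xi .
\end{align*}
Every $g$ is lower semicontinuous and satisfies $g\ge-1$. Let $\sigma(a)$ be the measure of the pairs for which $\xi$ lies strictly between $0$ and $a$. We claim that
\begin{equation}\label{e:marks}
\int g(a)\,d\nu=e^a-1,\qquad \int g(a)^2\,d\nu\le21h(a),\qquad \sigma(a)\le21h(a).
\end{equation}

The steps contribute $R(a)$ to each of the three quantities. The ramps contribute $\int_{-\infty}^{-1}\max(a,\xi)e^{1+\xi}d\xi$ to the first. This vanishes at $a=0$ and has derivative $\min(1,e^{1+a})$, which proves the identity.

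The ramps have total mass $2$. They contribute at most $a^2$ to the second quantity, and at most $2$ when $a<0$. They contribute nothing to the third unless $a<-1$. For $a\ge0$, the two inequalities now follow from $R(a)\le2h(a)$ and $a^2\le4h(a)$. (The difference $2h-R$ vanishes at $0$ and has derivative $h$ on this range.) For $-1\le a<0$, they follow from $R(a)\le a^2/2$ and $a^2\le7h(a)$. For $a<-1$, both quantities are at most $3\le21h(a)$.

\smallskip
\noindent 2) \emph{Reduction to vertices.} By monotone convergence, it suffices to bound the supremum over the polytope $P=A\cap[-B,B]^\Z$ for large $B$. Put $\lambda=1-\eps$ and $\eta=\eps/42$. A \emph{mark} is a triple $(z,\xi,g)$. Let $\mu$ be the measure on marks whose restriction to the letter $z$ is $m_z\nu$. Steps with $|\xi|>B$ vanish on $P$ and are discarded, so that $\mu$ is finite.

Let $\Xi$ be a Poisson process of intensity $\mu/\eta$, independent of the observations, and set
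\[
\widetilde U(w)=\eta\sum_{(z,\xi,g)\in\Xi}g(w_z).
\]
By \eqref{e:marks}, $\E[\widetilde U(w)]=U(w)$ for $w\in P$.

The hyperplanes $\{w_z=\xi\}$ of the marks subdivide $P$ into finitely many polytopes. The function $\langle X,w\rangle-\widetilde U(w)$ is upper semicontinuous, and is affine on the relative interior of every face of this subdivision. Its maximum on $P$ is therefore attained at a vertex of the subdivision. Jensen's inequality over $\Xi$, followed by \eqref{e:mgf}, gives
\begin{equation}\label{e:vertices}
\E\exp\Bigl(\lambda\sup_P\ell\Bigr)\le\E\sum_v e^{\lambda\langle X,v\rangle-\lambda\widetilde U(v)}\le\E\sum_v e^{U(\lambda v)-\lambda\widetilde U(v)},
\end{equation}
where the sums run over these vertices.

\smallskip
\noindent 3) \emph{The summand at a fixed point.} Fix $w\in P$, and write $\sigma(w)=\sum_zm_z\sigma(w_z)$. We use the Laplace functional of $\Xi$, the bound $e^{-x}\le1-x+x^2$ for $x\ge-1$, and \eqref{e:marks}. They give
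\[
\log\E\bigl[e^{-\lambda\widetilde U(w)}\bigr]\le-\lambda U(w)+21\eta\sum_zm_zh(w_z).
\]
By \eqref{e:young}, $U(\lambda w)-\lambda U(w)\le-\eps\sum_zm_zh(w_z)$. Since $\eps=42\eta$, we conclude that
\begin{equation}\label{e:fixed}
\E\bigl[e^{U(\lambda w)-\lambda\widetilde U(w)}\bigr]\le\exp\Bigl(-21\eta\sum_zm_zh(w_z)\Bigr)\le e^{-\eta\sigma(w)}.
\end{equation}

\smallskip
\noindent 4) \emph{Counting vertices.} Let $Q$ be a face of $P$, possibly $P$ itself, and let $j$ be its dimension. Call a $j$-tuple of marks \emph{determining} for $Q$ if its hyperplanes meet the affine hull of $Q$ in a single point $v$, and $v$ lies in the relative interior of $Q$. Every vertex in \eqref{e:vertices} arises in this way, with the empty tuple when $j=0$. Put
\[
I_Q=\frac1{j!}\int_{\text{determining tuples}}e^{-\eta\sigma(v)}\,d\mu^{\otimes j}.
\]
The multivariate Mecke equation \cite[Theorem 4.4]{lp} expresses the expected sum over tuples of distinct points of a Poisson process as an integral against the product intensity, with the tuple added to the process. Since $g\ge-1$, adding $j$ marks multiplies the summand in \eqref{e:vertices} by at most $e^{\eta j}$. By \eqref{e:fixed}, the right side of \eqref{e:vertices} is therefore at most
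\begin{equation}\label{e:mecke}
\sum_Q(e^\eta/\eta)^{\dim Q}I_Q\le(e^\eta/\eta^2)^D\sum_Q\eta^{\dim Q}I_Q .
\end{equation}

Now let $\Xi'$ be a Poisson process of intensity $\eta\mu$. Let $P_0$ consist of the points $w\in P$ such that no mark $(z,\xi,g)\in\Xi'$ has $\xi$ strictly between $0$ and $w_z$. A fixed $w\in P$ belongs to $P_0$ with probability $e^{-\eta\sigma(w)}$. Apply the Mecke equation again. The last sum in \eqref{e:mecke} is the expected number of pairs, consisting of a face and an unordered determining tuple from $\Xi'$, whose point $v$ belongs to $P_0$.

Each such $v$ is a vertex of $P_0$. Distinct pairs almost surely give distinct points, because $\xi$ has a density. The polytope $P_0$ is obtained from $A$ by confining each coordinate to an interval, so it has at most $2M$ facets. By Proposition~\ref{t:ubt}, the sum is at most $2\binom{2M}{\le\lfloor D/2\rfloor}$. Finally, $e^\eta/\eta^2\le1800/\eps^2$. \hfill$\blacksquare$

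\subsection{Proof of Lemma~\ref{t:contain}}

Parametrize $W$ linearly by $\theta\in\R^{d+1}$, and write $S_\theta$ for the set of letters of $\Z'$ at which the corresponding function is positive. By Sauer's lemma there are at most $(N+1)^{d+1}$ distinct sets $S_\theta$. Put $s'=2s(d+3)\log(N+1)$. Call $Y\subset\Z'$ \emph{good} if $|Y|\le4N/s$ and $Y$ meets every $S_\theta$ that has more than $s'$ letters.

Choose $Y$ by including each letter independently with probability $1/(2s)$. The first requirement fails with probability at most $\frac18$, by Markov's inequality. The second fails with probability at most $(N+1)^{d+1}e^{-s'/(2s)}\le\frac18$. A given set of at most $s$ letters is disjoint from $Y$ with probability at least $\frac12$. Hence, with probability at least $\frac14$, $Y$ is good and disjoint from that set. Independent repetition and a union bound produce $O(d\log N)$ good sets such that every $S_\theta$ with at most $s$ letters is disjoint from one of them.

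For each of these good sets $Y$, intersect the cone $\{\theta:S_\theta\cap Y=\emptyset\}$ with each of the $2(d+1)$ facets of $[-1,1]^{d+1}$. Each intersection is a polytope of dimension at most $d$, with at most $4N/s+2d$ facets. By Proposition~\ref{t:ubt} it is a union of at most $t^{O(d)}(N/s)^{\lfloor d/2\rfloor}$ simplices. For each simplex, put into $\cC_s$ the union of the sets $S_\theta$ over its vertices $\theta$. Each of these sets is disjoint from $Y$, so the union has at most $(d+1)s'$ letters.

If $S_\theta$ is nonempty and has at most $s$ letters, a positive multiple of $\theta$ lies in one of the simplices. A linear function that is positive at a point of a simplex is positive at one of its vertices. Hence $S_\theta$ is contained in the corresponding member of $\cC_s$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{t:example}}

An element of $W$ is given on the numbered letters by a polynomial in $y_j$ of degree at most $2k$. Its value at $*$ is its average over the guards.

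(i) Let $J$ be the set of letters taken by the $k$ largest rare observations, so that $|J|\le k$. Define $w\in W$ by the polynomial
\[
a-a\prod_{j\in J}(1-y/y_j)^2 .
\]
Then $w_j=a$ on $J$, and these letters contribute at least $ka-k$ to $\ell(w)$. As $\theta\to\infty$, $w$ tends to $0$ on the letters below $\min J$, so their contribution tends to $0$. On all remaining letters, including $*$, $w$ tends to $-\infty$. None of these is observed, so their limiting contribution is nonnegative.

(ii) It suffices to consider $w\in W$ with $\pi^0(e^w)=1$ and $\ell(w)=\sum_iw_{Z_i}\ge0$. Put $\beta=-\log\min_z\pi^0(z)$. Then $w\le\beta$ everywhere, and $w_*\ge-n\beta$ because $*$ is observed. It follows that $w$ is bounded on the $2k+1$ guards by a constant independent of $\theta$.

Apply Lagrange interpolation at the guards. Uniformly for $0\le y\le y_M$, the basis polynomial of the guard $M+1$ tends to $1$, and the others tend to $0$. Hence $w_j-w_{M+1}\to0$ for $0\le j\le M$, uniformly in $w$. Replacing these coordinates by $w_{M+1}$ changes $\ell(w)$ by $o(1)$.

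For a vector that is constant on $\{0,\dots,M\}$, the value of $\ell$ is at most Hoeffding's normalized statistic with these letters merged. That statistic equals $T^\flat$, because no guard is observed. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{t:volume}}

Let $K_0=\{s\in K:H(s)\le d/\eps\}$, and define
\[
I=\frac1{\vol K_0}\int_K\cL(r)^{1-\eps}e^{\eps H(r)/8}\,dr,\qquad J=\frac1{\vol K_0}\int_{K_0}\cL(s/2)^{-1}\,ds .
\]
Proposition~\ref{t:moments} gives $\E[J]\le e^{d/\eps}$. By convexity, $\{r\in K:H(r)\le x\}$ has volume at most $(1+(\eps x/d)^d)\vol K_0$. The same proposition therefore gives
\[
\E[I]\le\frac1{\vol K_0}\int_Ke^{-\eps H(r)/8}\,dr\le\int_0^\infty\frac\eps8e^{-\eps x/8}\Bigl(1+\Bigl(\frac{\eps x}d\Bigr)^d\Bigr)dx=1+\frac{8^dd!}{d^d}\le9^d .
\]

For $s\in K_0$ put $r=(1-\eps)\hat r+\eps s/2\in K$. Concavity of $\log\cL$ gives
\[
\log\cL(r)\ge(1-\eps)T_n+\eps\log\cL(s/2).
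\]
The properties of $H$ give
\[
H(\hat r)\le4H\bigl((1-\eps)\hat r\bigr)\le8H(r)+8H(\eps s/2)\le8H(r)+4d .
\]
Restrict the integral defining $I$ to these points $r$. By Jensen's inequality, the average of $\cL(s/2)^{\eps(1-\eps)}$ over $K_0$ is at least $J^{-\eps(1-\eps)}$. Consequently
\[
\exp\Bigl((1-\eps)^2T_n+\tfrac\eps{64}H(\hat r)\Bigr)\le(2/\eps)^de^{\eps d/16}\,I\,J^{\eps(1-\eps)}.
\]
Raise this to the power $1-\eps$ and take expectations. H\"older's inequality, with exponents $1/(1-\eps)$ and $1/\eps$, bounds the result by
\[
(2/\eps)^de^{d/32}\,\E[I]^{1-\eps}\,\E\bigl[J^{(1-\eps)^2}\bigr]^\eps\le\bigl(18e^{33/32}/\eps\bigr)^d\le(51/\eps)^d .
\]
\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{t:loo}}

For $r\in K$ put $x_j=(r-\hat r)^\tr\psi(Z_j)/a_j\ge-1$. Optimality of $\hat r$ gives $\sum_jx_j\le0$. For $r=0$ this reads $\sum_j(a_j^{-1}-1)\le0$, which proves the last assertion of the lemma.

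The decomposition holds with $G_i=\max_{r\in K}\sum_{j\ne i}\log(1+x_j)\ge0$. Put $y=(\sum_{j\ne i}x_j^2)^{1/2}$. Since $\log(1+x)\le x-\varphi(x)/2$, we have
\begin{equation}\label{e:loo}
\sum_{j\ne i}\log(1+x_j)\le-x_i-\frac12\sum_{j\ne i}\varphi(x_j)\le-x_i-\frac{y^2}{2(1+y)}.
\end{equation}
In particular, $G_i\le1$.

As $r$ varies, the vectors $x$ lie in a subspace of $\R^n$ of dimension at most $d$. Let $\rho_1,\dots,\rho_n$ be the diagonal entries of the orthogonal projection onto this subspace. Then $\sum_i\rho_i\le d$ and $x_i^2\le\rho_i\|x\|^2$.

Suppose that $\rho_i\le\frac1{17}$. Then $|x_i|\le\alpha y$, where $\alpha^2=\rho_i/(1-\rho_i)\le\frac1{16}$. The right side of \eqref{e:loo} is nonpositive for $y\ge1$, and is at most $\alpha y-y^2/4\le\alpha^2$ for $y\le1$. Thus $G_i\le17\rho_i$. The same bound holds when $\rho_i>\frac1{17}$, because $G_i\le1$. Hence $\sum_iG_i^2\le\sum_iG_i\le17d$. \hfill$\blacksquare$

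\subsection{Proof of Lemma~\ref{t:large}}

Let $\Omega(\beta)=\int_Ke^{-\beta H(r)}dr$. For $0<\beta\le1$, the substitution $r=\beta s$ and the bound $H(\beta s)\le\beta H(s)$ give $\Omega(\beta)\le\beta^{-d}\Omega(1)$. Put
\[
V(r)=\#\{i:r^\tr\psi(Z_i)\ge B\},\qquad I=\frac1{\Omega(1)}\int_K2^{V(r)}e^{-H(r)}\,dr .
\]
Since $\varphi(u)\ge B/2$ for $u\ge B$, we have $\E[2^{V(r)}]\le e^{2H(r)/B}$. It follows that $\E[I]\le(1-2/B)^{-d}$.

Let $\hat V=\#\{i:a_i\ge1+2B^2\}$. For $s\in K$ put $r=(1-1/B)s+\hat r/B\in K$. Every index counted by $\hat V$ satisfies $r^\tr\psi(Z_i)\ge2B-1\ge B$. Also $H(r)\le H(s)+H(\hat r)/B$. Restricting the integral to these points gives
\[
I\ge(1-1/B)^d\,2^{\hat V}e^{-H(\hat r)/B}.
\]
Take logarithms and expectations, and apply Jensen's inequality to $\log I$. Since $-\log(1-x)\le2x$ for $0\le x\le\frac12$, we obtain $\E[\hat V]\log2\le(\E[H(\hat r)]+6d)/B$. \hfill$\blacksquare$

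\end{document}
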